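\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[The Minimal Degree of a Nonsplit Extension]{The Minimal Degree of a Nonsplit Extension by an Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick and Liebeck, sharpening a bound of Babai, proved that for $k>20$ a nonsplit extension of a finite group by $A_k$ cannot act faithfully on fewer than $k(k-1)$ points. They expected that this could be raised to $\frac32k(k-1)$. We find the exact minimum for every $k\ge 5$. For $k\ge 9$ it is $k(k-1)$ if $4$ divides $k$, it is $\frac32k(k-1)$ if $3$ divides $k$ and $4$ does not, and it is $2k(k-1)$ otherwise. So in this range the expected bound fails precisely for the multiples of $4$. For each prime $p$ and all $k\ge 4p+10$, we also find the exact minimum among extensions of $p$-groups.
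\end{abstract}

\maketitle

\section{Introduction}

Write $A_k$ for the alternating group and $S_k$ for the symmetric group on $k$ points, and write $P(H)$ for the least degree of a faithful permutation representation of a finite group $H$. This paper is about the finite groups $H$ that occur in a nonsplit exact sequence
\begin{equation}\label{exten}
1 \rightarrow M \rightarrow H \rightarrow A_k \rightarrow 1 .
\end{equation}
Let $\mu(k)$ be the minimum of $P(H)$ over all such groups. For a prime $p\le k$, let $\mu_p(k)$ be the minimum over those in which $M$ is a $p$-group.

As reported in \cite{GL}, Babai proved that $\mu(k)\ge (\frac12-o(1))k^2$, and in 2016 raised the question of the true order of growth, allowing that it might be exponential. Guralnick and Liebeck \cite{GL} showed that it is quadratic. They proved that $\mu(k)\ge k(k-1)$ for $k>20$. For $k\ge10$ they constructed examples of degree $2k(k-1)$, and of degree $\frac12pk(k-1)$ for each odd prime $p$ dividing $k$. They considered it likely that their lower bound could be raised to $\frac32k(k-1)$. We know of no later improvement of these bounds.

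Our first result answers Babai's question exactly.

\begin{theorem}\label{main}
If $k\ge 9$, then
\[
\mu(k)=\begin{cases}
k(k-1) & \text{if } 4\mid k,\\[2pt]
\frac32k(k-1) & \text{if } 3\mid k \text{ and } 4\nmid k,\\[2pt]
2k(k-1) & \text{otherwise.}
\end{cases}
\]
Moreover $\mu(5)=24$, $\mu(6)=18$, $\mu(7)=45$ and $\mu(8)=30$. In every case the minimum is attained by a transitive group $H$ with $M$ elementary abelian.
\end{theorem}

Thus for $k\ge 9$ the bound proposed in \cite{GL} holds if and only if $4\nmid k$. The counterexamples are extensions of the space of graphs on $k$ vertices with all degrees even, and are described explicitly in \S\ref{generic}.

Our second result treats one prime at a time.

\begin{theorem}\label{primes}
\begin{itemize}
\item[{\rm (i)}] Let $k\ge9$. Then $\mu_2(k)=k(k-1)$ if $4\mid k$, and $\mu_2(k)=2k(k-1)$ otherwise.
\item[{\rm (ii)}] Let $p$ be an odd prime, let $k\equiv a \pmod p$ with $0\le a<p$, and suppose that $k\ge 4a+14$. Then
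\[
\mu_p(k)=p\cdot\min\left\{c\binom{k}{a+2},\ d\binom{k}{p}\right\},
\]
where the second term is omitted if $k<2p$, and
\begin{align*}
c&=\begin{cases} a+1 & \text{if } a\in\{0,2\}, \text{ or } a=1 \text{ and } p\equiv 1 \ (\mathrm{mod}\ 3),\\
a+2 & \text{otherwise,}\end{cases}\\
d&=\begin{cases} 1 & \text{if } a<p-1,\\
\binom p2 & \text{if } a=p-1 \text{ and } p\ne5,\\
6 & \text{if } a=p-1 \text{ and } p=5.\end{cases}
\end{align*}
\end{itemize}
\end{theorem}

The hypothesis in (ii) holds whenever $k\ge 4p+10$; we do not give a formula for $\mu_p(k)$ when it fails. The case $a=0$ shows that the examples of degree $\frac12pk(k-1)$ in \cite{GL} are optimal for their prime when $k\ge 14$. For $k>22$ and $k\equiv1\pmod 3$ we get $\mu_3(k)=\frac12k(k-1)(k-2)$, so the lower bound of \cite[Theorem 2.2]{GL} for $|M|$ coprime to $2k$ is attained. At the other extreme, if $\frac45k<p<\frac56k$ then $\mu_p(k)$ is exponential in $k$, so the growth that Babai had in mind does occur for suitable large primes.

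We take from \cite{GL} the passage to a Frattini extension whose kernel lies in an induced module, and the use of the long exact sequence to produce examples. We turn these into a necessary and sufficient numerical condition that involves only $H^0$ and $H^1$. As a result we need neither the second cohomology computations of \cite{BKM, KP} nor any new machine calculation. The permutation module on pairs is central to the proof of Theorem \ref{main}. For $S_k$, its submodule structure is described in \cite{MO}, and related extensions have been studied in connection with braid groups by Day and Nakamura \cite{DN}, whose calculation of $H^2(S_k,S^{(k-2,2)})$ also depends on $k$ modulo $4$.

The reduction to induced modules is in \S\ref{reduction}, and the lower bounds for $k\ge9$ are in \S\ref{lowerbounds}. Theorem \ref{main} is completed in \S\ref{generic} and \S\ref{small}. Part (i) of Theorem \ref{primes} is proved in \S\ref{generic}, and part (ii) in \S\ref{odd}.

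Modules are finite-dimensional right modules over $F=\F_p$, and $F$ also stands for the trivial module. The module induced to $G$ from an $FY$-module $W$ is written $W_Y^G$. We use Shapiro's lemma $H^i(G,W_Y^G)\cong H^i(Y,W)$ without comment. Specht modules $S^\lambda$ and irreducible modules $D^\lambda$ are labelled as in \cite{J}. Finally, $V_s$ is the permutation module on the $s$-subsets of $\{1,\dots,k\}$, and $V_s^0$ is its submodule of vectors with coordinate sum zero.

\section{Reduction to induced modules}\label{reduction}

Let $G$ be a finite group, and let $V$ be an $FG$-module with composition factors $T_1,\dots,T_n$, listed with multiplicity. Define
\[
\chi_G(V)=\dim H^1(G,V)-\dim H^0(G,V),\qquad
\delta_G(V)=\sum_{i=1}^n\chi_G(T_i)-\chi_G(V).
\]
We drop the subscript when the group is clear. For a submodule $U$ of $V$, let $\kappa(U,V)$ be the dimension of the cokernel of $H^1(G,V)\to H^1(G,V/U)$. By the long exact sequence, this is also the dimension of the kernel of $H^2(G,U)\to H^2(G,V)$.

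\begin{lemma}\label{delta}
\begin{itemize}
\item[{\rm (i)}] We have $\delta(V)=\delta(U)+\delta(V/U)+\kappa(U,V)$. Hence $\delta$ is nonnegative, is additive on direct sums, vanishes on semisimple modules, and does not increase on passing to submodules or quotients.
\item[{\rm (ii)}] $\delta(V)=0$ if and only if $\kappa(U,V)=0$ for all submodules $U$ of $V$.
\item[{\rm (iii)}] If $Y\le G$ and $W$ is an $FY$-module with composition factors $W_i$, then
\[
\delta_G(W_Y^G)=\delta_Y(W)+\sum_i\delta_G\big((W_i)_Y^G\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Counting dimensions in the long exact sequence gives $\kappa(U,V)=\chi(U)+\chi(V/U)-\chi(V)$. This proves (i), and with it the forward implication in (ii). Conversely, suppose that $H^1(G,V)\to H^1(G,Q)$ is onto for every quotient $Q$ of $V\neq 0$. The quotients of $V$ inherit this property. So if $U$ is an irreducible submodule, then $\delta(V/U)=0$ by induction, and $\delta(V)=0$ by (i). Part (iii) holds because induction is exact and preserves $\chi$.
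\end{proof}

We shall often show that $\delta(V)>0$ by checking that $H^1(G,V)=0$ while some quotient of $V$ has nonzero $H^1$. For $G=A_k$ or $S_k$, such quotients are supplied by the fact that
\begin{equation}\label{aug}
H^1(G,V_s^0)\ne0\quad\text{if } p \text{ divides } \tbinom ks .
\end{equation}
Indeed, the coordinate sum $H^0(G,V_s)\to H^0(G,F)$ is then the zero map.

By a \emph{pair} for $G$ we mean $(Y,W)$, where $Y\le G$ and $W$ is an irreducible $\F_pY$-module for some prime $p$. Its \emph{degree} is $[G:Y]\,|W|$. We call the pair \emph{critical} if $\delta_G(W_Y^G)>0$. This forces $Y\ne G$. The proof of part (ii) of the next result follows the opening steps of \cite[\S2]{GL}.

\begin{prop}\label{pairs}
Let $G=A_k$ with $k\ge5$.
\begin{itemize}
\item[{\rm (i)}] If $G$ has a critical pair of degree $n$ in characteristic $p$, then there is a nonsplit extension $(\ref{exten})$, with $M$ an elementary abelian $p$-group, that acts faithfully and transitively on $n$ points.
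\item[{\rm (ii)}] If $H$ is a nonsplit extension $(\ref{exten})$, then $G$ has a critical pair of degree at most $P(H)$ whose characteristic divides $|M|$.
\end{itemize}
Consequently $\mu(k)$ is the least degree of a critical pair, and $\mu_p(k)$ is the least degree of a critical pair in characteristic $p$.
\end{prop}

\begin{proof}
(i) Let $(Y,W)$ be the pair, and write $V=W_Y^G=W\oplus V'$, where $V'$ is the sum of the other translates of $W$. The group $V\rtimes G$ acts on the $n$ cosets of $V'Y$. This action is faithful, because $Y$ is corefree in $G$ and the translates of $V'$ intersect trivially.

Choose a submodule $M$ of $V$ and a class in $H^1(G,V/M)$ that does not lift to $H^1(G,V)$. This class defines a complement $H/M$ to $V/M$ in $(V/M)\rtimes G$. A complement to $M$ in $H$ would be a complement to $V$ in $V\rtimes G$, and would give a lift of the class. So $H$ is a nonsplit extension of $M$ by $G$. As $M\ne0$ and $W$ is irreducible, $M+V'=V$, and so $H$ is transitive.

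(ii) Replacing $H$ by a minimal supplement to $M$, we may assume that $1\ne M\le\Phi(H)$. Then $M$ is nilpotent. In a faithful action of degree $P(H)$, some point stabilizer does not contain $M$. Enlarge it to a subgroup $H_0$ that is maximal with this property, and put
\[
E=H_0M,\qquad M_0=H_0\cap M,\qquad Y=E/M .
\]
Then $H_0$ is maximal in $E$. Since $N_M(M_0)>M_0$, it follows that $M_0$ is normal in $E$, and that $W=M/M_0$ is a minimal normal subgroup of $E/M_0$. Thus $W$ is an irreducible $\F_pY$-module for some $p$, and $(Y,W)$ has degree $[H:H_0]\le P(H)$.

Let $N$ be the core of $M_0$ in $H$. Then $U=M/N$ is an $\F_pG$-module, and the kernel of the natural map $U\to W$ contains no nonzero $G$-submodule. Hence the map $U\to W_Y^G$ given by Frobenius reciprocity is injective. The class of $H/N$ in $H^2(G,U)$ is nonzero, as $1\neq U\le\Phi(H/N)$. Its image in $H^2(G,W_Y^G)\cong H^2(Y,W)$ is the class of $E/M_0$. This is zero, because $H_0/M_0$ is a complement to $W$. So $\kappa(U,W_Y^G)>0$, and the pair is critical.
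\end{proof}

We shall use the following known results.

\begin{lemma}\label{known}
\begin{itemize}
\item[{\rm (i)}] {\rm \cite[Theorem 5.2A]{DM}} Let $k\ge9$ and $1\le m\le k/2$, and let $Y\le A_k$ have index less than $\binom km$. Then either, up to conjugacy, $A_{k-s}\le Y\le S_{k-s}\times S_s$ for some $s<m$; or $k$ is even and the index is $\frac12\binom{k}{k/2}$; or $k=9$ and the index is $120$.
\item[{\rm (ii)}] {\rm \cite[5.3.7]{KL}} For $k\ge9$, a module on which $A_k$ acts nontrivially has dimension at least $k-2$.
\item[{\rm (iii)}] {\rm \cite{S}} For $k\ge5$, $H^2(A_k,F)$ has dimension $1$ if $p=2$, or if $p=3$ and $k\in\{6,7\}$. Otherwise it is zero. For $p=2$, the nonzero class restricts nontrivially to $\langle(1\,2)(3\,4)\rangle$. For odd $p$ and all $k$, $H^1(S_k,F)=H^2(S_k,F)=0$.
\item[{\rm (iv)}] {\rm (Peel; see \cite[24.1]{J})} If $p$ is odd and $p\nmid k$, then the $FS_k$-modules $\wedge^sV_1^0$ with $s<k$ are irreducible. Hence $\wedge^sV_1\cong\wedge^sV_1^0\oplus\wedge^{s-1}V_1^0$ is semisimple for both $S_k$ and $A_k$.
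\end{itemize}
\end{lemma}

\section{Lower bounds}\label{lowerbounds}

From now on $G=A_k$. Let $e_1,\dots,e_k$ be the natural basis of $V_1$.

\begin{lemma}\label{points}
Let $k\ge5$. Then $\delta(V_1)>0$ if and only if $(k,p)=(6,3)$.
\end{lemma}

\begin{proof}
The proper nonzero submodules of $V_1$ are $V_1^0$ and $U=\langle\sum e_i\rangle$ (see \cite[5.3.4]{KL}). Since $H^1(G,F)=0$, we have $\kappa(V_1^0,V_1)=0$. The map $H^2(G,U)\to H^2(G,V_1)$ is the restriction $H^2(A_k,F)\to H^2(A_{k-1},F)$. This is injective if $p\nmid k$. If $p\mid k$, then by Lemma \ref{known}(iii) it fails to be injective exactly when $(k,p)=(6,3)$.
\end{proof}

For the rest of this section assume that $k\ge9$. Let $e_{ij}=e_{ji}$ be the natural basis vectors of $V_2$, and give $V_2$ the bilinear form for which they are orthonormal. Let $Z=S^{(k-2,2)}$ be the submodule spanned by the vectors
\[
z(i,i';j,j')=e_{ij}-e_{i'j}-e_{ij'}+e_{i'j'}\qquad(i,i',j,j' \text{ distinct}),
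\]
and let $B=Z^\perp$. As $\dim Z=\binom k2-k$, we have $\dim B=k$. The module $B$ contains the vectors
\[
x_i=\sum_{j\ne i}e_{ij}\quad(1\le i\le k),\qquad f=\sum_{i<j}e_{ij}.
\]

If $p$ is odd, the $x_i$ are linearly independent, so $B\cong V_1$ and $V_2/Z\cong B^*\cong V_1$. If $p=2$, the $x_i$ span a submodule $B_0\cong V_1/\langle\sum e_i\rangle$, and $B=B_0\oplus\langle f\rangle$. In this case define
\[
\partial:V_2\to V_1^0,\qquad e_{ij}\mapsto e_i+e_j .
\]
Then $v\mapsto(\partial v,(v,f))$ has kernel $B^\perp=Z$, and so gives an isomorphism $V_2/Z\cong V_1^0\oplus F$. For every $p$, Lemmas \ref{delta}(i) and \ref{points} now show that
\begin{equation}\label{ends}
\delta(B)=\delta(V_2/Z)=0 .
\end{equation}

The next lemma is a version for $A_k$ of a case of James's submodule theorem \cite[4.8]{J}.

\begin{lemma}\label{submodule}
Every $FG$-submodule $U$ of $V_2$ satisfies $U\le B$ or $U\ge Z$.
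\end{lemma}

\begin{proof}
Suppose that $v\in U$ and $(v,z)\ne0$, where $z=z(i,i';j,j')$. Choose disjoint $3$-cycles $g,h$ with $ig=i'$ and $jh=j'$, so that $z=e_{ij}(1-g)(1-h)$. The vector $w=v(1-g^{-1})(1-h^{-1})$ lies in $U$, and $(w,e_{ij})=(v,z)\ne0$. Moreover $w$ involves only $2$-subsets that meet the supports of both $g$ and $h$.

Let $l,m$ be two points outside these supports. The transposition $(l\,m)$ fixes $w$, so $U$ contains the whole $S_k$-orbit of $w$. Hence $U$ contains
\[
w\big(1-(i\,l)\big)\big(1-(j\,m)\big)=(w,e_{ij})\,z(i,l;j,m).
\]
As $G$ is $4$-transitive, $U\ge Z$.
\end{proof}

\begin{lemma}\label{bottom}
If $p=2$, then $\kappa(B,V_2)=0$.
\end{lemma}

\begin{proof}
Let $E$ be an extension of $B$ by $G$ whose class maps to zero in $H^2(G,V_2)$. We must show that $E$ splits.

Let $X\cong A_{k-1}$ be the stabilizer of the point $k$. Let $V'$ be the span of the $e_{ij}$ with $i,j<k$, and let $f'=f+x_k$ be the sum of these vectors. As $FX$-modules,
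\[
V_2=B_0\oplus V',\qquad B=B_0\oplus\langle f'\rangle .
\]
The map $H^2(X,\langle f'\rangle)\to H^2(X,V')$ is the restriction of $H^2(X,F)$ to the stabilizer of a $2$-subset, which is injective by Lemma \ref{known}(iii). So $H^2(X,B)\to H^2(X,V_2)$ is injective. Therefore $E$ has a subgroup $\tilde X$ that maps isomorphically onto $X$.

We use Carmichael's presentation \cite[\S6.3]{CM}
\[
G=\langle\, g_3,\dots,g_k \mid g_i^3=(g_ig_j)^2=1 \text{ for } i\ne j\,\rangle,\qquad g_i=(1\,2\,i).
\]
For $i<k$ let $\tilde g_i$ be the lift of $g_i$ in $\tilde X$. Let $L$ be the alternating group on $\{3,\dots,k-1\}$, and let $\tilde L$ be its lift in $\tilde X$.

We claim that every lift of $g_k$ of order $3$ centralizes $\tilde L$. The group $L$ permutes the basis $x_1,\dots,x_{k-1},f$ of $B$ with perfect stabilizers. So $H^1(L,B)=0$, and all complements to $B$ in $B\tilde L$ are conjugate under $B$. Since $g_k$ centralizes $L$, some lift $y$ of $g_k$ therefore normalizes $\tilde L$, and then $[\tilde L,y]\le\tilde L\cap B=1$. Replacing $y$ by $y^4$, we may assume that $y$ has order $3$. By Sylow's theorem every lift of order $3$ is conjugate to $y$ under $B$, and so lies in $y[B,g_k]$. But $[B,g_k]\le\langle x_1,x_2,x_k\rangle$, on which $L$ acts trivially. This proves the claim.

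The group $\langle g_3,g_k\rangle\cong A_4$ is conjugate to a subgroup of $X$, so it lifts isomorphically to a subgroup $T$ of $E$. Conjugating by an element of $B$, we may assume that $\tilde g_3\in T$, again by Sylow's theorem. Let $\tilde g_k$ be the lift of $g_k$ in $T$. Then $\tilde g_k^3=(\tilde g_3\tilde g_k)^2=1$. By the claim, conjugation by $\tilde L$ gives $(\tilde g_i\tilde g_k)^2=1$ for $3\le i<k$. Thus $\tilde g_3,\dots,\tilde g_k$ satisfy the defining relations of $G$, and $E$ splits.
\end{proof}

The residue of $k$ modulo $4$ enters through the next lemma. Recall that an affine space over a module $V$, with a compatible action of $G$, determines a class in $H^1(G,V)$, and that this class is zero exactly when $G$ has a fixed point. For a similar use of spaces of graphs, see \cite{C}.

\begin{lemma}\label{top}
If $p=2$, then $\partial_*:H^1(G,V_2)\to H^1(G,V_1^0)$ is onto if and only if $4\nmid k$.
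\end{lemma}

\begin{proof}
Since $H^1(G,V_1)=0$, the group $H^1(G,V_1^0)$ is the cokernel of $H^0(G,V_1)\to H^0(G,F)$. So it is zero for odd $k$, and has order $2$ for even $k$. Assume that $k$ is even. The group $H^1(G,V_2)\cong\Hom(S_{k-2},F)$ also has order $2$.

The tournaments on $\{1,\dots,k\}$ form an affine space over $V_2$, in which adding $e_{ij}$ reverses the arc between $i$ and $j$. No tournament is fixed by $(1\,2)(3\,4)$, so this space represents the nonzero class in $H^1(G,V_2)$. Send each tournament to its vector of outdegrees modulo $2$. This is a $G$-equivariant affine map with linear part $\partial$, and its image is
\[
\Big\{\sum\lambda_ie_i\in V_1:\ \sum\lambda_i=\tbinom k2\Big\}.
\]
So $\partial_*$ is zero exactly when this coset of $V_1^0$ contains a fixed vector. The fixed vectors $0$ and $\sum e_i$ both have coordinate sum zero. Hence $\partial_*=0$ if and only if $\binom k2$ is even, that is, $4\mid k$.
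\end{proof}

\begin{lemma}\label{edges}
We have $\delta(V_2)=0$ unless $p=2$ and $4\mid k$.
\end{lemma}

\begin{proof}
We first check that $\kappa(B,V_2)=\kappa(Z,V_2)=0$. If $p$ is odd, this holds because $H^2(G,B)\cong H^2(A_{k-1},F)=0$ and $H^1(G,V_2/Z)\cong H^1(A_{k-1},F)=0$. If $p=2$ and $4\nmid k$, it follows from Lemmas \ref{bottom} and \ref{top}, since $H^1(G,F)=0$.

Now let $U$ be any submodule, and use (\ref{ends}). If $U\le B$, then both maps in
\[
H^2(G,U)\to H^2(G,B)\to H^2(G,V_2)
\]
are injective. If $U\ge Z$, then both maps in
\[
H^1(G,V_2)\to H^1(G,V_2/Z)\to H^1(G,V_2/U)
\]
are onto. By Lemma \ref{submodule}, $\kappa(U,V_2)=0$ for all $U$.
\end{proof}

\begin{theorem}\label{lower}
Let $k\ge9$, and let $(Y,W)$ be a critical pair in characteristic $p$, of degree $n<2k(k-1)$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $p=2$, $4\mid k$ and $n=k(k-1)$;
\item[{\rm (ii)}] $p=3$, $3\mid k$ and $n=\frac32k(k-1)$.
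\end{itemize}
\end{theorem}

\begin{proof}
We have $1<[G:Y]<k(k-1)\le\binom k3$. The exceptional indices in Lemma \ref{known}(i) exceed $k(k-1)$, so $Y$ is the stabilizer of a point or of a $2$-subset.

Suppose that $Y=A_{k-1}$. Then $|W|<2(k-1)$, so $W$ is trivial. (Use Lemma \ref{known}(ii) if $k\ge10$; if $k=9$, then $|\GL(W)|\le168$.) Thus $W_Y^G=V_1$, contrary to Lemma \ref{points}.

So $Y\cong S_{k-2}$ and $|W|\le3$. If $W$ is trivial, then $W_Y^G=V_2$, and (i) holds by Lemma \ref{edges}. Otherwise $p=3$ and $W_Y^G\cong\wedge^2V_1$. This module is not semisimple, since the pair is critical. So (ii) holds by Lemma \ref{known}(iv).
\end{proof}

\section{Proof of Theorem \ref{main} -- the generic case}\label{generic}

Let $k\ge9$, and let $Y\cong S_{k-2}$ be the stabilizer in $G$ of $\{1,2\}$. We exhibit critical pairs of the three degrees in Theorem \ref{main}. The degrees in (ii) and (iii) below were obtained in \cite{GL}, and the argument for (ii) is essentially the one given there.

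\begin{lemma}\label{examples}
The following pairs are critical:
\begin{itemize}
\item[{\rm (i)}] $(Y,\F_2)$, of degree $k(k-1)$, if $4\mid k$;
\item[{\rm (ii)}] $(Y,\theta)$, of degree $\frac32k(k-1)$, if $3\mid k$, where $\theta$ is the nontrivial $1$-dimensional $\F_3Y$-module;
\item[{\rm (iii)}] $(A_{k-2},\F_2)$, of degree $2k(k-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{top}, as $\partial:V_2\to V_1^0$ is onto. In (ii), the induced module $\wedge^2V_1$ has first cohomology $H^1(Y,\theta)=0$. It maps onto $V_1^0$ by $e_i\wedge e_j\mapsto e_i-e_j$, and $H^1(G,V_1^0)\ne0$ by (\ref{aug}). In (iii), the induced module has first cohomology $H^1(A_{k-2},\F_2)=0$. It maps onto $V_2$, and $H^1(G,V_2)\ne0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} for $k\ge9$, and of Theorem \ref{primes}(i) }
Theorem \ref{lower} and Lemma \ref{examples} determine the least degree of a critical pair, both overall and in characteristic $2$. Now apply Proposition \ref{pairs}. \qed

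\medskip

\noindent{\bf Remark } Suppose that $4\mid k$ and $p=2$. The group $V_2\rtimes G$ is the wreath product $C_2\wr A_k$ with $\binom k2$ blocks of size $2$. The proof of Proposition \ref{pairs}(i) produces its subgroup
\[
H=\{\,gv:\ g\in G,\ v\in V_2,\ \partial v=e_1+e_1g\,\}.
\]
Thus $H$ is a transitive group of degree $k(k-1)$, and is a nonsplit extension of $\ker\partial$ by $A_k$. Here $\ker\partial$ is the space of graphs with all degrees even, of dimension $\binom{k-1}{2}$.

\section{Proof of Theorem \ref{main} -- the small cases}\label{small}

In this section $5\le k\le8$. In each case we give an example, and then show that no pair of smaller degree is critical. The subgroups, characters and Brauer characters that we use can be found in \cite{At, MAt}.

\medskip

\noindent{\bf The case $k=8$. } Identify $G$ with $\GL_4(2)$, and let $Y\cong\AGL_3(2)$ be the stabilizer of a nonzero vector. The module $V=(\F_2)_Y^G$ has dimension $15$. Its composition factors are $\F_2$, the natural module and its dual, and the $6$-dimensional module $D=V_1^0/\langle\sum e_i\rangle$. As $H^1(G,\F_2)=0$, the group $H^1(G,V_1^0)$ embeds in $H^1(G,D)$, so $\chi(D)\ge1$ by (\ref{aug}). Hence the sum of $\chi$ over the composition factors of $V$ is nonnegative, whereas $\chi(V)=\chi_Y(\F_2)=-1$. So $(Y,\F_2)$ is critical, of degree $30$.

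A pair $(Y,W)$ of smaller degree with $Y\ne G$ has $Y=A_7$ and $W$ trivial. It is not critical, by Lemma \ref{points}.

\medskip

\noindent{\bf The case $k=7$. } Let $Y\cong\SL_3(2)$, of index $15$. Since $H^2(G,\F_3)\ne0$ and $H^2(Y,\F_3)=0$, the trivial submodule of $(\F_3)_Y^G$ shows that $(Y,\F_3)$ is critical, of degree $45$.

A pair of smaller degree with $Y\ne G$ has $Y=A_6$ and $W$ trivial, or is $(S_5,\F_2)$ or $(\SL_3(2),\F_2)$. Lemma \ref{points} deals with the first possibility. In the second, the induced module is self-dual, with self-dual composition factors of the distinct dimensions $1,6,14$, and so is semisimple. In the third, the composition factors have dimensions $1,4,4,6$. The nontrivial ones lie outside the principal $2$-block of $A_7$, so again $\delta=0$.

\medskip

\noindent{\bf The case $k=6$. } By Lemma \ref{points}, the pair $(A_5,\F_3)$ is critical, of degree $18$. Up to automorphisms of $G$, the only pair of smaller degree with $Y\ne G$ is $(A_5,\F_2)$. By the same lemma it is not critical.

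\medskip

\noindent{\bf The case $k=5$. } The nonsplit extension $\SL_2(5)$ acts faithfully and transitively on the $24$ nonzero vectors of $\F_5^2$.

A pair of smaller degree with $Y\ne G$ has $Y=A_4$ and $|W|\le4$, or $Y=D_{10}$ and $|W|\le3$, or $Y=S_3$ and $|W|=2$. Lemma \ref{points} covers the trivial modules for $A_4$. The nontrivial $1$-dimensional $\F_3D_{10}$-module induces to the reduction of the sum of the two characters of degree $3$. These have defect zero, so the induced module is semisimple.

Four pairs remain. Write $L=V_1^0$, and let $N$ be the natural module for $G\cong\SL_2(4)$, regarded as a $4$-dimensional $\F_2G$-module.
\[
\begin{array}{c|c|c|c|c}
p & Y & W & \text{composition factors of } W_Y^G & \chi_Y(W)\\ \hline
2 & A_4 & \F_2^2 & F,\,F,\,N,\,N & 2\\
2 & D_{10} & \F_2 & F,\,F,\,N & 0\\
2 & S_3 & \F_2 & F,\,F,\,N,\,L & 0\\
3 & D_{10} & \F_3 & F,\,F,\,L & -1
\end{array}
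\]
We have $\chi(F)=-1$. Since $V_1=F\oplus L$, we have $\chi(L)=\chi_{A_4}(F)+1$, which is $0$ for $p=2$ and $1$ for $p=3$. Finally, $G$ is generated by an involution $x$ and one further element, and the value at $x$ of a cocycle $G\to N$ lies in the $2$-dimensional space $C_N(x)$. So the space of cocycles has dimension at most $6$, and $\chi(N)\le2$. It follows that $\delta(W_Y^G)\le0$ in each row, and none of these pairs is critical.

\medskip

In view of Proposition \ref{pairs}, Theorem \ref{main} is now proved.

\section{Proof of Theorem \ref{primes} -- the odd case}\label{odd}

Let $p,k,a,c,d$ be as in Theorem \ref{primes}(ii), and put
\[
r=a+2,\qquad t=r-1+\lceil\log_2r\rceil .
\]
Since $2\le r\le p+1$, we have $r\le t<2p$. Since $3\lceil\log_2r\rceil\le r+4$ and $k\ge4r+6$, we have $k\ge3t+5$. Thus $\binom k{j+1}\ge2\binom kj$ for $j\le t+1$. As $c\le r$, this gives
\begin{equation}\label{binom}
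c\binom kr\le\binom k{t+1}\le\frac12\binom{k}{\lfloor k/2\rfloor}.
\end{equation}

Throughout this section $1\le s\le t$. Given an $FS_s$-module $U$, regard it as a module for $S_{k-s}\times S_s$ with the first factor acting trivially, and let $I(U)$ be the module induced to $S_k$. Thus $I(F)=V_s$ and $I(\sgn)=\wedge^sV_1$. By Young's rule, $I(S^\nu)$ has the same composition factors as
\begin{equation}\label{young}
\bigoplus_\rho S^{(k-|\rho|,\,\rho)},
\end{equation}
where $\rho$ runs over the partitions with $\nu_{i+1}\le\rho_i\le\nu_i$ for all $i$.

If $K\le S_s$ and $W$ is an irreducible $FK$-module, then $Y=(S_{k-s}\times K)\cap G$ maps onto $K$, and $(Y,W)$ is a pair for $G$. For this pair,
\begin{equation}\label{standard}
W_Y^G\cong I\big(W_K^{S_s}\big),\quad\text{and the degree is}\quad \binom ks[S_s:K]\,|W| .
\end{equation}

The first lemma allows us to work with $S_k$ in place of $G$.

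\begin{lemma}\label{AS}
For every $FS_s$-module $U$, $\delta_G(I(U))=\delta_{S_k}(I(U))$.
\end{lemma}

\begin{proof}
Irreducible $FS_k$-modules are semisimple for $G$. So it is enough to show that $\chi_G(Q)=\chi_{S_k}(Q)$ for each $S_k$-section $Q$ of $I(U)$. Put $Q'=Q\otimes\sgn$. Then $H^i(G,Q)\cong H^i(S_k,Q)\oplus H^i(S_k,Q')$, and we show that the last summand is zero for $i=0,1$.

Let $E$ be generated by disjoint transpositions $\tau_0,\dots,\tau_s$. Every $s$-subset is disjoint from the support of some $\tau_i$, so $\prod(1-\tau_i)$ annihilates $I(U)$. Hence $C_{Q'}(E)=0$, which settles the case $i=0$.

Now consider the affine action of $S_k$ on $Q'$ defined by a $1$-cocycle. The $p'$-group $E$ has a unique fixed point $v$. So the stabilizer $J$ of $v$ contains the centralizer of $E$. In particular it contains $\Sym(\Gamma)$, where $\Gamma$ is the set of points of $\{1,\dots,k\}$ fixed by $E$. Note that $|\Gamma|\ge3$. Replacing $\tau_i$ by a transposition in $\Sym(\Gamma)$ gives a conjugate $E'$ of $E$ that lies in $J$. By the same argument, $J$ contains the symmetric group on the fixed points of $E'$. This set meets $\Gamma$ and contains the support of $\tau_i$. As $i$ is arbitrary, $J=S_k$. Hence $H^1(S_k,Q')=0$.
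\end{proof}

The \emph{residue} of the node $(i,j)$ of a Young diagram is $j-i$ modulo $p$. Two partitions of $k$ lie in the same block if and only if they have the same multiset of residues \cite[2.7.41, 6.1.21]{JK}.

\begin{lemma}\label{block}
Suppose that $\nu$ is nonempty and $(k-|\nu|,\nu)$ lies in the principal block of $FS_k$. Then the residues of $\nu$ are $a,a-1,\dots,a-|\nu|+1$. In particular $|\nu|\ge a+1$, and if $\nu=(j)$, then $j\equiv0$ or $a+1\pmod p$.
\end{lemma}

\begin{proof}
Comparison with the partition $(k)$ shows that the nodes below the first row have residues $k-1,\dots,k-|\nu|$. Moving them up one row gives the first assertion. The list must contain $0$, so $|\nu|\ge a+1$. If $\nu=(j)$, the list agrees modulo $p$ with $0,1,\dots,j-1$ up to order. So either $p\mid j$ or $a-j+1\equiv0 \pmod p$.
\end{proof}

\begin{lemma}\label{zero}
\begin{itemize}
\item[{\rm (i)}] If $s\le a+1$, then $\delta(I(U))=\delta_{S_s}(U)$ for every $FS_s$-module $U$.
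\item[{\rm (ii)}] If $s<p$ or $a=p-1$, then $\delta(V_s)=0$.
\item[{\rm (iii)}] If $a=2$ and $p\ge5$, then $\delta(I(S^{(2,2)}))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first observe that $\delta(V)=0$ for any $FS_k$-module $V$ that has at most one nontrivial composition factor in the principal block, counting multiplicity. Indeed, the other blocks have no cohomology, so we may assume that $V$ lies in the principal block. For each submodule $V'$, either $V'$ or $V/V'$ then has only trivial composition factors. By Lemma \ref{known}(iii), either $H^2(S_k,V')=0$ or $H^1(S_k,V/V')=0$. So $\kappa(V',V)=0$.

Recall from \cite[12.2]{J} that every composition factor $D^\lambda$ of $S^\sigma$ has $\lambda\unrhd\sigma$, and that $D^\sigma$ occurs exactly once if $\sigma$ is $p$-regular.

(i) James's row removal theorem \cite{J3} gives
\[
[S^{(k-s,\nu)}:D^{(k-s,\rho)}]=[S^\nu:D^\rho]
\]
for partitions $\nu,\rho$ of $s$ with $\rho$ $p$-regular. Work in the Grothendieck group of $FS_k$ modulo the span of the $[D^\lambda]$ with $\lambda_1>k-s$. By (\ref{young}),
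\[
[I(S^\nu)]\equiv[S^{(k-s,\nu)}]\equiv\sum_\rho\,[S^\nu:D^\rho]\,[D^{(k-s,\rho)}].
\]
The classes $[S^\nu]$ span the Grothendieck group of $FS_s$, so $[I(D^\rho)]\equiv[D^{(k-s,\rho)}]$ for each $\rho$. By Lemma \ref{block}, the only $D^\lambda$ in the principal block with $\lambda_1>k-s$ is the trivial module. So $\delta(I(D^\rho))=0$ by the observation above. Lemma \ref{delta}(iii) now gives $\delta(I(U))=\delta_{S_{k-s}\times S_s}(U)$. This equals $\delta_{S_s}(U)$ by the inflation-restriction sequence, since $H^1(S_{k-s},F)=0$.

(ii) The Specht modules in (\ref{young}) are the $S^{(k-j,j)}$ with $0\le j\le s$. Recall that $s<2p$. By Lemma \ref{block}, only those with $j=0$ or $j=a+1$ can lie in the principal block. By the same lemma, $S^{(k-a-1,a+1)}$ has just one nontrivial composition factor. So the observation applies.

(iii) Here each $\rho$ in (\ref{young}) is nonempty, with residues among $0,\pm1$. None has a node of residue $a=2$. So no composition factor lies in the principal block.
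\end{proof}

\begin{lemma}\label{positive}
\begin{itemize}
\item[{\rm (i)}] If $a<p-1$ and $k\ge2p$, then $\delta_G(V_p)>0$.
\item[{\rm (ii)}] If $r\ne p$, then $\delta(I(S^{(r-1,1)}))>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Wilson's theorem \cite{W} states that for $m\le\min(n,k-n)$, the inclusion matrix of $m$-subsets against $n$-subsets of a $k$-set has $p$-rank $\sum\big(\binom ki-\binom k{i-1}\big)$, summed over those $0\le i\le m$ with $p\nmid\binom{n-i}{m-i}$. For $m=p-1$ and $n=p$, this rank is $\binom k{p-1}-1$. Hence the map that sends a $p$-subset to the sum of its $(p-1)$-subsets takes $V_p$ onto $V_{p-1}^0$.

As $a<p-1$, the prime $p$ divides $\binom k{p-1}$, so $H^1(G,V_{p-1}^0)\ne0$ by (\ref{aug}). On the other hand $H^1(G,V_p)=0$, because $(S_{k-p}\times S_p)\cap G$ has no quotient of order $p$.

(ii) Put $U=S^{(r-1,1)}$, and suppose first that $r<p$. The differences of the $(r-1)$-subsets of a fixed $r$-set span a copy of $U$ in $V_{r-1}$, and they generate $V_{r-1}^0$ under $S_k$. So $I(U)$ maps onto $V_{r-1}^0$. Now $p$ divides $\binom k{r-1}=\binom k{a+1}$, while $H^1(S_k,I(U))\cong H^1(S_r,U)=0$. The result follows from (\ref{aug}).

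The other possibility is $r=p+1$. The natural permutation module for $S_r$ is then $F\oplus U$. So $V_r\oplus I(U)$ is the permutation module on the pairs consisting of a point and a $p$-subset not containing it. As an $FG$-module, this is induced from the permutation module for $A_{k-1}$ on $p$-subsets. By (i), applied to $k-1$, and Lemma \ref{delta}(iii), we get $\delta(V_r\oplus I(U))>0$. But $\delta(V_r)=0$ by Lemma \ref{zero}(ii).
\end{proof}

The last lemma accounts for the value of $d$ when $a=p-1$.

\begin{lemma}\label{Sp}
Suppose that $a=p-1$. Then the least degree of a critical pair for $S_p$ in characteristic $p$ is $pd$.
\end{lemma}

\begin{proof}
In this proof $V_1$ denotes the natural permutation module for $S_p$. The module $\wedge^2V_1$ is induced from a $1$-dimensional module for the $p'$-group $S_{p-2}\times S_2$, so its first cohomology is zero. It maps onto $V_1^0$. By (\ref{aug}), this gives a critical pair of degree $p\binom p2$.

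Suppose that $p=5$. Let $K=\AGL_1(5)$, of index $6$, and let $D=V_1^0/\langle\sum e_i\rangle$. Then $H^1(S_5,D)\ne0$ by (\ref{aug}), as $H^1(S_5,F)=0$. We may view $D$ as the space of polynomial functions of degree at most $3$ on $\F_5$, modulo constants. The functions $x$ and $x^3$ give a $1$-dimensional $K$-submodule and a $1$-dimensional $K$-quotient of $D$, on which $K\cap S_4\cong C_4$ acts by distinct faithful characters. One of these two modules, say $W$, is not isomorphic to $O_5(K)$. Then $U=W_K^{S_5}$ satisfies $\chi(U)=\chi_K(W)=0$, and has $D$ as a composition factor by Frobenius reciprocity. As $S_5=KS_4$, the $5'$-group $S_4$ fixes no nonzero vector of $U$, so $U$ has no trivial composition factor. Hence $\delta(U)>0$, and we have a critical pair of degree $30$.

Conversely, let $(K,W)$ be a pair for $S_p$ of degree less than $pd$, and put $U=W_K^{S_p}$. If $K\ge A_p$, then $U$ is semisimple. Otherwise, since $[S_p:K]<d$, either $K=S_{p-1}$ with $p\ge5$, or $K=A_{p-1}$ with $p\ge7$. (Use Lemma \ref{known}(i), or \cite{At} for $p=5,7$.) Then $|W|<d<p^2$, so $W$ has dimension $1$, and $A_{p-1}$ acts trivially on it. Hence $U$ is a direct summand of $(V_1)_{A_p}^{S_p}$. Now $\delta_{A_p}(V_1)=0$ by Lemma \ref{points}, and irreducible $FA_p$-modules induce to semisimple $FS_p$-modules. So $\delta(U)=0$ by Lemma \ref{delta}(iii).
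\end{proof}

\noindent{\bf Proof of Theorem \ref{primes}(ii) }
We use Proposition \ref{pairs}, beginning with the upper bound. If $k\ge2p$, there is a critical pair of degree $pd\binom kp$. For $a<p-1$ this is Lemma \ref{positive}(i). For $a=p-1$ it follows from (\ref{standard}) and Lemmas \ref{zero}(i) and \ref{Sp}.

If $r=p$, then $k\ge 2p$ and $d\binom kp\le c\binom kr$, so no further example is needed. Suppose that $r\ne p$, so that $S^{(r-1,1)}$ is irreducible. View it as the space of vectors in $F^r$ with coordinate sum zero. Let $W$ be the line spanned by
\[
\begin{array}{ll}
(1,-1) & \text{if } r=2,\\
(1,\omega,\omega^2) & \text{if } r=3 \text{ and } F^* \text{ has an element } \omega \text{ of order } 3,\\
(1,1,-1,-1) & \text{if } r=4,\\
(1,\dots,1,1-r) & \text{otherwise.}
\end{array}
\]
The stabilizer $K$ of $W$ has index $c$ in $S_r$, and $W_K^{S_r}$ maps onto $S^{(r-1,1)}$. By Lemma \ref{positive}(ii) and (\ref{standard}), we obtain a critical pair of degree $pc\binom kr$.

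For the lower bound, let $(Y,W)$ be a critical pair in characteristic $p$, of degree $n<pc\binom kr$. We must show that $k\ge2p$ and $n\ge pd\binom kp$. By (\ref{binom}) and Lemma \ref{known}(i), we may assume that $A_{k-s}\le Y\le S_{k-s}\times S_s$ with $1\le s\le t$. Note that $k-s\ge9$ and $k\ge3s$. If $A_{k-s}$ acted nontrivially on $W$, then Lemma \ref{known}(ii) would give
\[
n\ge\binom ks p^{k-s-2}\ge 3^s\cdot p\cdot3^{k-s-3}>p\,2^k,
\]
contrary to (\ref{binom}). So the pair has the form (\ref{standard}) for some $K\le S_s$. Put $U=W_K^{S_s}$, so that $\delta(I(U))>0$.

Suppose that $s\le a+1$. Then $\delta_{S_s}(U)>0$ by Lemma \ref{zero}(i), so $p$ divides $|S_s|$. Hence $s=p=a+1$. It follows that $k\ge2p$, and $n\ge pd\binom kp$ by Lemma \ref{Sp}.

Now suppose that $s\ge r$. Then
\[
[S_s:K]\,|W|<pc .
\]
In particular $c>1$, so $a\ne0$. Also $K\ge A_s$, since the index of $K$ is at most $2$ if $r\le4$, and is less than $s$ if $r\ge5$.

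We claim that $A_s$ acts trivially on $W$. As $c\le p+1$, we have $\dim W\le2$. This proves the claim for $s\ge5$, because $\SL_2(p)$ has only one involution. If $s\le4$, then $c\le3$ and $\dim W=1$. A nontrivial action of $A_s$ then requires $K=A_s$, $p\equiv1\pmod3$ and $c=3$. By the definition of $c$, this forces $r=s=4$, and then $U\cong S^{(2,2)}$. That is excluded by Lemma \ref{zero}(iii), and the claim follows.

Thus $I(U)$ is a direct summand of $V_s\oplus\wedge^sV_1$. The second summand is semisimple by Lemma \ref{known}(iv), so $\delta(V_s)>0$. By Lemma \ref{zero}(ii), $s\ge p$ and $a<p-1$. Hence $k\ge2p$, $d=1$ and $n\ge p\binom ks\ge p\binom kp$, as required. \qed

\end{document}
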